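\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\veps}{\varepsilon}
\newcommand{\bveps}{\boldsymbol{\varepsilon}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\vth}{\vartheta}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\po}{P_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\frF}{\mathfrak{F}^{*}}
\newcommand{\frM}{\mathfrak{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Nonlocally Forced Fronts: Well-Posedness from One Energy Inequality}
\author{Claude}
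\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local well-posedness theorem of von Brecht, McCalla and Kim for planar interfaces driven by curvature and a nonlocal force. One $H^1$ inequality for differences yields existence, by contraction, and uniqueness. Applied to a solution and its own time translate, the same inequality yields the regularity estimates. The hypotheses are unchanged, and uniqueness extends from $H^3$ data to all $H^2$ data.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Consider $m$ closed curves $\gamma_1,\ldots,\gamma_m$ in the plane, each moving with normal velocity
$$
v_i=\kappa_i+c_i+f_i,\qquad i\in[m]:=\{1,\ldots,m\}.
$$
Here $\kappa_i$ is the curvature, $c_i$ is a constant and $f_i$ is a force that may depend on all of the curves. Parametrize $\gamma_i$ over $\T=\R/2\pi\Z$ with constant speed and write it as $\veps_i^{-1/2}\phi_i$, where the shape $\phi_i$ has unit speed. The motion then takes the shape-scaling form of \cite{vBMK},
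\begin{equation}\label{eq:shape}
\begin{aligned}
\partial_t\phi_i&=\veps_i\big(\ddot\phi_i+\cF_i\big), &\qquad \cF_i&:=\po(a_i)\dot\phi_i+F_i\dot\phi_i^{\perp}+\mu_{a_i}\phi_i,\\
\rd_t\veps_i&=2\veps_i^2\mu_{a_i}, & a_i&:=|\ddot\phi_i|^2+\langle\ddot\phi_i,\dot\phi_i^{\perp}\rangle F_i .
\end{aligned}
\end{equation}
Dots are spatial derivatives, $\mu_a$ is the mean of $a$, and $\po(a)$ is the primitive of $a-\mu_a$ that vanishes at $\pm\pi$. The rescaled force is $F_i=\veps_i^{-1/2}(c_i+f_i)$.

McCalla and von Brecht \cite{MvB} used such flows to describe bacterial colonies that arrest one another's growth, and the model has since been fitted to experiments \cite{Murri}. For smooth interactions and H\"older smooth data, Bene\v{s}, Kol\'a\v{r} and \v{S}ev\v{c}ovi\v{c} \cite{BKS} obtain local solutions of related systems from maximal regularity theory. The main theorem of von Brecht, McCalla and Kim \cite[Theorem 5.4]{vBMK} asks for much less. The data lie in $H^2$, and the $F_i$ are arbitrary maps that are bounded in $H^1$ and Lipschitz from $H^1$ to $L^2$. The theorem provides a local solution that lies in $H^3$ and is classical for positive times, preserves unit speed, and is unique when the data lie in $H^3$.

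Two features of \eqref{eq:shape} obstruct the usual iteration in $C([0,T];H^2)$. The forcing $\cF_i$ is only known to be Lipschitz from $H^2$ to $L^2$, and each curve diffuses at its own unknown rate. The proof in \cite{vBMK}, which is the only one we know of, therefore has several stages. It compares the time changes attached to different diffusion rates, derives a H\"older estimate for the linear solution map, and applies the Leray--Schauder theorem after a compactness argument. It then bootstraps to $H^3$ with the help of a Fourier product estimate from \cite{vBB}. Uniqueness comes last, from an $H^1$ energy estimate whose constants depend on the $H^3$ norm.

Our observation is that this last estimate holds with constants that depend only on the $H^2$ norm. The transport terms are Lipschitz from $H^2$ to $W^{1,1}$, the term $F_i\dot\phi_i^{\perp}$ is Lipschitz from $H^1$ to $L^2$, and diffusion absorbs each of them when they are estimated separately. The energy estimate can thus come first, and it then replaces the other stages. We need no comparison of time changes, no compactness and no Fourier product estimate.

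The tools are not new. The $H^1$ energy, the Fourier bound \eqref{eq:duhamel} and a variant of our splitting into transport and reaction terms all appear in \cite{vBMK}. Inequality \eqref{eq:mono} is a local monotonicity condition of the kind studied in \cite{Liu}. Contracting in a weak norm on a set bounded in a strong norm is Kato's method \cite{Kato75}, and the exponential weight is Bielecki's \cite{Bielecki}. Comparison with time translates is standard for nonlinear semigroups \cite{Kato67}. The smoothing step adapts Nash's frequency splitting \cite{Nash}; see \cite{CH} for nonlinear developments of that method. We use no result from these works, and rely only on the elementary facts listed in section~\ref{sec:prelim}.

Section~\ref{sec:forcing} proves the energy inequality, and section~\ref{sec:wp} derives the theorem from it. The appendix explains a necessary correction to the way some constants are displayed in \cite{vBMK}; it plays no part in the proof. Checking the hypothesis on $F_i$ for particular interaction kernels is a separate matter \cite[Section 4]{vBMK}, which we do not revisit.

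\section{Preliminary Material}\label{sec:prelim}

We state the theorem in the notation of \cite{vBMK}. Thus $(p,q)^{\perp}=(q,-p)$, a function on $\T$ has the expansion $\phi=\sum_k\hat\phi_k\re^{ikx}$, and
$$
\|\phi\|_{\dot H^s}^2=2\pi\sum_{k\neq0}|k|^{2s}|\hat\phi_k|^2,\qquad
\|\phi\|_{H^s}^2=|\hat\phi_0|^2+\|\phi\|_{\dot H^s}^2,\qquad
\|\phi\|_{W^{1,1}}=|\hat\phi_0|+\|\dot\phi\|_{L^1}.
$$
For $\Phi=(\phi_1,\ldots,\phi_m)$, the quantities $\|\Phi\|_{\cH^s_m}$ and $\|\Phi\|_{\dot\cH^s_m}$ are the maxima of the $H^s$ and $\dot H^s$ norms of the components. We also put
$$
\|\Phi\|_{\dot\cV^3_m}:=\max_{i\in[m]}\,\sup_{k\neq0}\,|k|^3|\hat\phi_{i,k}|,\qquad \|\bveps\|_{\R^m}:=\max_{i\in[m]}|\veps_i|.
$$
In the proofs we treat $U=(\Phi,\bveps)$ as a single unknown in the Hilbert space $X^s:=\cH^s_m\times\R^m$, with the equivalent norm
$$
\|U\|_s^2:=\sum_{i\in[m]}\Big(2\pi\sum_{k\in\Z}(1+k^2)^s|\hat\phi_{i,k}|^2+\veps_i^2\Big).
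$$
Likewise $\|U\|_{W^{1,1}}:=\sum_i(\|\phi_i\|_{W^{1,1}}+|\veps_i|)$. A norm equals $+\infty$ off its space.

The spaces $H^1\subset W^{1,1}\subset L^\infty$ are algebras, and $\po$ is bounded from $L^1$ to $W^{1,1}$ and from $L^2$ to $H^1$. We use interpolation between the $X^s$ norms, the embedding $H^{\alpha+1/2}\subset C^\alpha$ for $0<\alpha<1$, and the inequality
\begin{equation}\label{eq:agmon}
\|f\|_{L^\infty}^2\leq C\|f\|_{L^2}\|f\|_{H^1}.
\end{equation}
The inner product $\langle\cdot,\cdot\rangle_1$ of $X^1$ extends to a pairing of $X^0$ with $X^2$, and
\begin{equation}\label{eq:pairing}
|\langle Y,Z\rangle_1|\leq\|Y\|_0\|Z\|_2,\qquad
|\langle Y,Z\rangle_1|\leq C\|Y\|_{W^{1,1}}\|Z\|_1^{1/2}\|Z\|_2^{1/2}.
\end{equation}
The first bound is Cauchy--Schwarz. For the second, write the pairing of two components as $\int\langle y,z\rangle+\langle\dot y,\dot z\rangle$ and apply \eqref{eq:agmon} to $z$ and $\dot z$. Finally, if $Z\in C([0,T];X^2)$ and $\partial_tZ\in L^\infty(0,T;X^0)$, then $\|Z\|_1^2$ is absolutely continuous with derivative $2\langle\partial_tZ,Z\rangle_1$. This follows by truncating the Fourier series and passing to the limit in the integrated identity.

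\section{Forcing Estimates}\label{sec:forcing}

Fix $\delta,\frF>0$ and a datum $U_0=(\Phi_0,\bveps_0)\in\cH^2_m\times\R^m_+$, where $\R_+=(0,\infty)$. Let $B_\delta$ consist of those $(\Phi,\bveps)\in\cH^2_m\times\R^m_+$ with $\|\Phi-\Phi_0\|_{\cH^2_m}+\|\bveps-\bveps_0\|_{\R^m}<\delta$. Our only hypothesis is that
\begin{equation}\label{eq:H}\tag{H}
\|F_i[U]\|_{H^1}\leq\frF,\qquad
\|F_i[U]-F_i[\tilde U]\|_{L^2}\leq\frF\big(\|\Phi-\tilde\Phi\|_{\cH^1_m}+\|\bveps-\tilde\bveps\|_{\R^m}\big)
\end{equation}
for all $i\in[m]$ and all $U=(\Phi,\bveps)$, $\tilde U=(\tilde\Phi,\tilde\bveps)$ in $B_\delta$. Set
$$
\veps_*:=\tfrac12\min_i(\bveps_0)_i,\qquad \veps^*:=2\max_i(\bveps_0)_i,\qquad r:=\min\{\delta/2,\veps_*\},\qquad
\cB:=\{U\in X^2:\|U-U_0\|_2\leq r\}.
$$
Then $\cB\subset B_\delta$, and $\veps_*\leq\veps_i\leq\veps^*$ on $\cB$. From now on $C$, $C_1$, $c$ and $K$ are positive constants that depend only on $m,\frF,\veps_*,\veps^*$ and an upper bound for $\|\Phi_0\|_{\cH^2_m}$.

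For $U=(\Phi,\bveps)\in\cB$ and $Y=(\Psi,\bsigma)\in X^2$, define diffusion, transport and reaction terms by their $i$th components,
$$
(\bveps\ddot Y)_i:=\big(\veps_i\ddot\psi_i,\,0\big),\qquad
\cT_i(U):=\big(\veps_i\po(a_i)\dot\phi_i+\veps_i\mu_{a_i}\phi_i,\;2\veps_i^2\mu_{a_i}\big),\qquad
\cR_i(U):=\big(\veps_iF_i\dot\phi_i^{\perp},\,0\big).
$$
With the abbreviations
$$
G(U,Y):=\bveps\ddot Y+\cT(U)+\cR(U)\qquad\text{and}\qquad G(U):=G(U,U),
$$
the system \eqref{eq:shape} reads $\partial_tU=G(U)$.

\begin{lemma}\label{lem:forcing}
For $U,\tilde U\in\cB$ we have
\begin{align}
\|\cT(U)\|_{W^{1,1}}&\leq C, & \|\cT(U)-\cT(\tilde U)\|_{W^{1,1}}&\leq C\|U-\tilde U\|_2,\label{eq:T}\\
\|\cR(U)\|_1&\leq C, & \|\cR(U)-\cR(\tilde U)\|_0&\leq C\|U-\tilde U\|_1,\label{eq:R}\\
\|G(U)\|_1&\leq C(1+\|U\|_3), & \|U\|_3&\leq C(1+\|G(U)\|_1).\label{eq:elliptic}
\end{align}
\end{lemma}
\begin{proof}
The factors $\ddot\phi_i\in L^2$, $\dot\phi_i\in H^1$ and $F_i\in L^2$ are bounded on $\cB$ and Lipschitz with respect to $\|\cdot\|_2$. The same is therefore true of $a_i\in L^1$, $\mu_{a_i}\in\R$ and $\po(a_i)\in W^{1,1}$. Since $W^{1,1}$ is an algebra, \eqref{eq:T} follows. The first bound in \eqref{eq:R} holds because $H^1$ is an algebra. The second follows from \eqref{eq:H} and the boundedness of $F_i$ and $\dot\phi_i$ in $L^\infty$.

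Next, $\|a_i\|_{L^2}\leq C(1+\|\ddot\phi_i\|_{L^\infty})$, and so the algebra property of $H^1$ gives
$$
\|G(U)-\bveps\ddot U\|_1=\|\cT(U)+\cR(U)\|_1\leq C\big(1+\max_i\|\ddot\phi_i\|_{L^\infty}\big).
$$
The right side is at most $C(1+\|U\|_3)$. It is also at most $C(1+\|G(U)\|_1)$, because this quantity bounds $\bveps\ddot U=G(U)-\cT(U)-\cR(U)$ in $W^{1,1}\subset L^\infty$. These two facts prove \eqref{eq:elliptic}.
\end{proof}

In particular, $G(U,Y)$ is bounded in $X^0$ for $U,Y\in\cB$, and
\begin{equation}\label{eq:GM}
\|G(U)-G(\tilde U)\|_0\leq C\|U-\tilde U\|_2,\qquad
\frM:=\sup_{U\in\cB}\,\max_{i\in[m]}\|\cF_i[U]\|_{W^{1,1}}\leq C.
\end{equation}
The rest of the paper rests on the next inequality.

\begin{lemma}[Energy Inequality]\label{lem:energy}
Let $U,\tilde U,Y,\tilde Y\in\cB$, and put $W=U-\tilde U$ and $Z=Y-\tilde Y$. Then
\begin{equation}\label{eq:energy}
2\big\langle G(U,Y)-G(\tilde U,\tilde Y),Z\big\rangle_1\leq-\veps_*\|Z\|_2^2+\frac{\veps_*}{2}\|W\|_2^2+K\big(\|Z\|_1^2+\|W\|_1^2\big).
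\end{equation}
In particular,
\begin{equation}\label{eq:mono}
2\big\langle G(U)-G(\tilde U),W\big\rangle_1\leq-\frac{\veps_*}{2}\|W\|_2^2+2K\|W\|_1^2.
\end{equation}
\end{lemma}
\begin{proof}
Write
$$
G(U,Y)-G(\tilde U,\tilde Y)=\bveps\ddot Z+\big[(\bveps-\tilde\bveps)\ddot{\tilde Y}+\cR(U)-\cR(\tilde U)\big]+\big[\cT(U)-\cT(\tilde U)\big].
$$
Parseval's identity gives $\langle\bveps\ddot Z,Z\rangle_1\leq-\veps_*(\|Z\|_2^2-\|Z\|_1^2)$. By lemma~\ref{lem:forcing}, the first bracket has $X^0$ norm at most $C\|W\|_1$ and the second has $W^{1,1}$ norm at most $C\|W\|_2$. By \eqref{eq:pairing}, the left side of \eqref{eq:energy} is thus at most
$$
-2\veps_*\|Z\|_2^2+2\veps_*\|Z\|_1^2+C\|W\|_1\|Z\|_2+C\|W\|_2\|Z\|_1^{1/2}\|Z\|_2^{1/2}.
$$
Young's inequality bounds the third term by $\frac{\veps_*}{2}\|Z\|_2^2+C\|W\|_1^2$, and the fourth by $\frac{\veps_*}{2}\|W\|_2^2+\frac{\veps_*}{2}\|Z\|_2^2+C\|Z\|_1^2$.
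\end{proof}

\section{Local Well-Posedness and Regularity}\label{sec:wp}

As in \cite{vBMK}, a \emph{mild solution} is a trajectory $U\in C([0,T];X^2)$ whose shapes solve \eqref{eq:shape} in the sense of distributions and whose scales solve it classically. By \eqref{eq:GM}, a continuous trajectory in $\cB$ is a mild solution exactly when it lies in $C^1([0,T];X^0)$ and satisfies $\partial_tU=G(U)$. We establish existence, uniqueness and regularity in turn, and then collect the results in theorem~\ref{thm:main}.

\subsection*{Existence}
Let
$$
\cK:=\{U\in L^2(0,T;X^2):U(t)\in\cB\text{ for almost every }t\},
$$
a non-empty closed subset of $L^2(0,T;X^2)$. For $U\in\cK$, let $\cA U=Y=(\Psi,\bsigma)$ solve the linear problem
$$
\partial_tY=G(U,Y),\qquad Y(0)=U_0.
$$
The solution is explicit. The scalars $\sigma_i$ and the means of the $\psi_i$ are primitives of functions bounded by $C$. For $k\neq0$, dropping the index $i$, we have
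$$
\hat\psi_k(t)=\re^{-k^2\zeta(t)}\hat\psi_k(0)+\int_0^t\re^{-k^2(\zeta(t)-\zeta(s))}\veps(s)\hat\cF_k[U(s)]\,\rd s,\qquad \zeta(t):=\int_0^t\veps(s)\,\rd s.
$$
Since $|\hat\cF_k|\leq\frM/|k|$, integration gives
\begin{equation}\label{eq:duhamel}
\big|\hat\psi_k(t)-\re^{-k^2\zeta(t)}\hat\psi_k(0)\big|\leq\frM|k|^{-3}\big(1-\re^{-k^2\zeta(t)}\big),
\end{equation}
and hence
$$
k^2|\hat\psi_k(t)-\hat\psi_k(0)|\leq\big(1-\re^{-k^2\veps^*t}\big)\big(k^2|\hat\psi_k(0)|+C|k|^{-1}\big).
$$
The last factor is square summable and does not depend on $U$ or $t$. By dominated convergence $Y\in C([0,T];X^2)$, and we may fix $T=T(\frF,\delta,\Phi_0,\bveps_0)\in(0,1]$ so that $\|Y(t)-U_0\|_2\leq r/2$ on $[0,T]$ for every $U\in\cK$. Thus $\cA$ maps $\cK$ to itself, and $\partial_tY$ is bounded in $X^0$.

Give $L^2(0,T;X^2)$ the equivalent norm
$$
\|W\|_*^2:=\int_0^T\re^{-3Kt}\big(\veps_*\|W\|_2^2+2K\|W\|_1^2\big)\,\rd t.
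$$
For $U,\tilde U\in\cK$ put $W=U-\tilde U$ and $Z=\cA U-\cA\tilde U$. Then $Z(0)=0$, so \eqref{eq:energy} gives
$$
0\leq\re^{-3KT}\|Z(T)\|_1^2=\int_0^T\re^{-3Kt}\big(2\langle\partial_tZ,Z\rangle_1-3K\|Z\|_1^2\big)\,\rd t\leq-\|Z\|_*^2+\frac12\|W\|_*^2.
$$
Therefore $\cA$ is a contraction. Its fixed point $U=\cA U$ is continuous in $X^2$, and so it is a mild solution with datum $U_0$. For this solution \eqref{eq:duhamel} yields $|k|^3|\hat\phi_k(t)|\leq|k|^3\re^{-k^2\veps_*t}|\hat\phi_k(0)|+\frM$. As $|k|\re^{-k^2\veps_*t}\leq(\veps_*t)^{-1/2}$, we obtain
\begin{equation}\label{eq:decay}
\Phi^*_{\tau,T}:=\sup_{\tau\leq t\leq T}\|\Phi(t)\|_{\dot\cV^3_m}\leq\min\Big\{\|\Phi_0\|_{\dot\cH^2_m}(\veps_*\tau)^{-1/2},\,\|\Phi_0\|_{\dot\cH^3_m}\Big\}+\frM\qquad(0<\tau\leq T).
\end{equation}

\subsection*{Uniqueness}
By \eqref{eq:mono}, the difference $W$ of any two mild solutions with values in $\cB$ obeys
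\begin{equation}\label{eq:stable}
\frac{\rd}{\rd t}\|W\|_1^2\leq-\frac{\veps_*}{2}\|W\|_2^2+2K\|W\|_1^2,\qquad\text{and so}\qquad\|W(t)\|_1\leq\re^{Kt}\|W(0)\|_1.
\end{equation}
A second mild solution with datum $U_0$ therefore agrees with $U$ until it first reaches the boundary of $\cB$. Since $\|U(t)-U_0\|_2\leq r/2$, it never reaches that boundary, and the two agree on $[0,T]$.

\subsection*{Regularity}
Fix $0<\tau<T$ and set
\begin{equation}\label{eq:Lambda}
\Lambda_\tau:=1+\min\Big\{\big(1+\Phi^*_{\tau/2,T}\big)\tau^{-1/4},\,\|\Phi_0\|_{\cH^3_m}\Big\},
\end{equation}
which is finite by \eqref{eq:decay}. The system is autonomous, so \eqref{eq:stable} applies to $W(t):=U(t+h)-U(t)$ for each $0<h<T$. We claim that
\begin{equation}\label{eq:lip}
\|W(t)\|_1\leq C\Lambda_\tau h\qquad\text{for}\qquad\tau\leq t\leq T-h.
\end{equation}
We treat the two entries of the minimum separately.

Suppose first that $\Phi_0\in\cH^3_m$, and let $v(t):=\|U(t)-U_0\|_1$. Taking $\tilde U=U_0$ in \eqref{eq:mono} gives
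$$
\frac{\rd}{\rd t}v^2\leq2Kv^2+2\|G(U_0)\|_1v,\qquad v(0)=0.
$$
Hence $\|W(0)\|_1=v(h)\leq h\re^{Kh}\|G(U_0)\|_1$. By \eqref{eq:stable} and \eqref{eq:elliptic}, it follows that $\|W(t)\|_1\leq C(1+\|\Phi_0\|_{\cH^3_m})h$ on $[0,T-h]$.

For general data put $A:=1+\Phi^*_{\tau/2,T}$. On $[\tau/2,T]$ the equation gives
$$
|\partial_t\hat\phi_{i,k}|\leq\veps^*\big(k^2|\hat\phi_{i,k}|+|\hat\cF_{i,k}|\big)\leq CA/|k|\qquad(k\neq0),
$$
while the means and the scales have derivatives bounded by $C$. On $[\tau/2,T-h]$, each frequency and each scale thus contributes at most $C(Ah)^2$ to $\|W\|_1^2$. Separating $|k|\leq n$ from $|k|>n$, we find
$$
\|W\|_1^2\leq C_1(Ah)^2n+n^{-2}\|W\|_2^2
$$
for every real $n\geq1$. This also holds for $0<n<1$, since $\|W\|_1\leq\|W\|_2$. Let $y:=\|W\|_1^2/(Ah)^2$. Where $y>0$, the choice $n=y/(2C_1)$ gives $\|W\|_2^2\geq cy^2\|W\|_1^2$, and where $y=0$ this bound is trivial. So \eqref{eq:stable} becomes
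$$
\frac{\rd y}{\rd t}\leq-cy^3+2Ky.
$$
The function $u:=\re^{-2Kt}y$ then satisfies $\rd_tu\leq-cu^3$. It is non-increasing, and $\rd_t(u^{-2})\geq2c$ for as long as it is positive. Thus $u(t)\leq(2c(t-\tau/2))^{-1/2}$, whatever its value at $\tau/2$. For $t\geq\tau$ this says that $\|W(t)\|_1\leq CA\tau^{-1/4}h$, which completes the proof of \eqref{eq:lip}.

The difference quotients of $U$ converge in $X^0$ to $\partial_tU=G(U)$ at every time. Apply Fatou's lemma to their Fourier coefficients, and use \eqref{eq:lip} and then \eqref{eq:elliptic}, to conclude that
\begin{equation}\label{eq:H3}
\|\partial_tU(t)\|_1+\|U(t)\|_3\leq C\Lambda_\tau\qquad\text{for all}\qquad\tau\leq t\leq T.
\end{equation}
We can now state the full result and finish its proof.

\begin{theorem}[Local Well-Posedness; cf.\ {\cite[Theorem 5.4]{vBMK}}]\label{thm:main}
Let $\delta,\frF>0$ and $(\Phi_0,\bveps_0)\in\cH^2_m\times\R^m_+$, and suppose that the maps $F_i$ satisfy \eqref{eq:H} on $B_\delta$.
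\begin{enumerate}[{\rm i)}]
\item For some $T=T(\frF,\delta,\Phi_0,\bveps_0)>0$, the system \eqref{eq:shape} has exactly one mild solution $(\Phi,\bveps)$ on $[0,T]$ with datum $(\Phi_0,\bveps_0)$. It stays in $B_\delta$, satisfies $0<\veps_*\leq\veps_i(t)\leq\veps^*$, and obeys the Fourier decay estimate \eqref{eq:decay}.
\item Let $0<\tau<T$ and define $\Lambda_\tau$ by \eqref{eq:Lambda}. For $s,t\in[\tau,T]$, $0\leq\vth\leq1$ and $0<\alpha\leq\frac12$ we have
\begin{align*}
\|\Phi(t)-\Phi(s)\|_{\cH^1_m}&\leq C\Lambda_\tau|t-s|, & \|\Phi(t)\|_{\cH^3_m}&\leq C\Lambda_\tau,\\
\|\Phi(t)-\Phi(s)\|_{\cH^{2+\vth}_m}&\leq C\Lambda_\tau|t-s|^{\frac{1-\vth}{2}}, & \|\Phi(t)-\Phi(s)\|_{C^{2,\alpha}}&\leq C_\alpha\Lambda_\tau|t-s|^{\frac{1-2\alpha}{4}},
\end{align*}
where $C_\alpha$ may also depend on $\alpha$. Moreover $\partial_t\Phi\in C^{\frac{1-2\alpha}{4}}([\tau,T];C^\alpha(\T))$, and the solution is classical for $t>0$. If $\Phi_0\in\cH^3_m$ then all of this holds for $\tau=0$, with $\Lambda_0:=1+\|\Phi_0\|_{\cH^3_m}$.
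\item Any component $\phi_i$ that has unit speed initially keeps unit speed for as long as the solution exists.
\end{enumerate}
\end{theorem}
\begin{proof}
Part i) was proved above, and the first two bounds in ii) are contained in \eqref{eq:lip} and \eqref{eq:H3}. When $\Phi_0\in\cH^3_m$, their proofs apply with $\tau=0$. Interpolation between $X^1$ and $X^3$ gives
$$
\|U(t)-U(s)\|_{2+\vth}\leq C\Lambda_\tau|t-s|^{\frac{1-\vth}{2}}.
$$
The case $\vth=0$ and \eqref{eq:GM} give $\|\partial_tU(t)-\partial_tU(s)\|_0\leq C\Lambda_\tau|t-s|^{1/2}$. Interpolating this with \eqref{eq:H3} gives
$$
\|\partial_tU(t)-\partial_tU(s)\|_{\vth}\leq C\Lambda_\tau|t-s|^{\frac{1-\vth}{2}}.
$$
Sobolev embedding with $\vth=\alpha+\frac12$ yields the remaining H\"older bounds. In particular $\partial_t\Phi$ and $\ddot\Phi$ are jointly continuous, so the solution is classical.

For iii), drop the index and put $z:=|\dot\phi|^2-1$. Since $\phi\in C([0,T];H^2)\cap C^1([0,T];L^2)$, Fourier truncation of $\phi$ justifies the identity
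$$
\frac{\rd}{\rd t}\int_{\T}z^2=-4\int_{\T}\big\langle\partial_x(z\dot\phi),\partial_t\phi\big\rangle.
$$
From $\dot z=2\langle\dot\phi,\ddot\phi\rangle$ and $\partial_x\po(a)=a-\mu_a$ we compute
$$
\big\langle\partial_x(z\dot\phi),\ddot\phi+F\dot\phi^{\perp}\big\rangle=\tfrac12\dot z^2+az,\qquad
\big\langle z\dot\phi,\partial_x\big(\po(a)\dot\phi+\mu_a\phi\big)\big\rangle=az(1+z)+\tfrac12\po(a)z\dot z.
$$
Insert \eqref{eq:shape} and integrate by parts. The bound $\|a\|_{L^1}\leq C$ and \eqref{eq:agmon} then give
$$
\frac{\rd}{\rd t}\|z\|_{L^2}^2=\veps\int_{\T}\big(-2\dot z^2+(3a+\mu_a)z^2\big)\leq\veps\big(-2\|\dot z\|_{L^2}^2+C\|z\|_{L^2}\|z\|_{H^1}\big)\leq C\|z\|_{L^2}^2.
$$
So $z$ vanishes on $[0,T]$ if it vanishes initially. The same argument applies on each further interval to which i) continues the solution.
\end{proof}

Theorem~\ref{thm:main} differs from the statement printed in \cite{vBMK} in three respects. First, uniqueness no longer requires $\Phi_0\in\cH^3_m$. Second, the additive constant $\frM$ in \eqref{eq:decay} appears there as $\frF$. This is a matter of notation, since the regularity argument in \cite{vBMK} begins by enlarging $\frF$ until it bounds $\|\cF_i\|_{W^{1,1}}$.

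Third, we have made the dependence on $\tau$ in ii) explicit. In \cite{vBMK} the constants are displayed as continuous functions of $\Phi^*_{\tau,T}$ and fixed parameters, and only the $\cH^3_m$ bound carries the factor $1+\min\{\tau^{-1/4},\|\Phi_0\|_{\cH^3_m}\}$. The proof given there produces $(t-\tau)^{-1/4}$ in place of $\tau^{-1/4}$, which on $[\tau,T]$ amounts to using $\Phi^*_{\tau/2,T}$, as we do. The appendix shows that this shift is needed, and that the bounds on time increments must depend on $\tau$ as well.

\section{Appendix: Dependence of the Constants on $\tau$}\label{sec:app}

Both examples take $m=1$, $F=0$ and $\veps(0)=\delta=1$.

\subsection*{Time Increments}
Let $\hat\phi_k(0)=(|k|^{-3},0)$ for $k\neq0$, with zero mean. By \eqref{eq:duhamel} we have $\Phi^*_{\tau,T}\leq1+\frM$ for every $\tau$, so a continuous function of $\Phi^*_{\tau,T}$ stays bounded as $\tau\to0$. A Lipschitz bound in $H^1$ with such a constant would give $G(U_0)\in X^1$, and then $\phi(0)\in H^3$ by \eqref{eq:elliptic}. H\"older bounds with such constants would likewise place $\phi(0)$ in $H^{5/2}$ and in $C^{2,\alpha}$. But $\phi(0)\notin H^{5/2}$, and its second derivative has a logarithmic singularity.

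\subsection*{The Shift from $\tau$ to $\tau/2$}
Fix $b>0$. For a large integer $n$ let $\tau:=(\log n)/(16n^2)$, and take
$$
\hat\phi_k(0)=\big(b|k|^{-3}\re^{k^2\tau},0\big)\qquad\text{for}\qquad n\leq|k|\leq2n,
$$
with all other coefficients zero. Then $\|\phi(0)\|_{H^2}^2=O(b^2n^{-1/2})$. For large $n$, therefore, $T$ may be chosen independently of $b$ and $n$, and $\frM$ has an upper bound independent of both. Since $\zeta(\tau)=\tau+O(\tau^2)$ and $n^2\tau^2\to0$, the bound \eqref{eq:duhamel} gives
$$
\Phi^*_{\tau,T}\leq2b+\frM\qquad\text{and}\qquad|k|^3|\hat\phi_k(\tau)|\geq b/2-\frM\quad(n\leq|k|\leq2n).
$$
If $b$ is large enough, then $\|\phi(\tau)\|_{H^3}\geq n^{1/2}=\frac12\tau^{-1/4}(\log n)^{1/4}$, while $\Phi^*_{\tau,T}$ stays bounded as $n\to\infty$. So no bound of the form $\mathfrak{C}(\Phi^*_{\tau,T})(1+\tau^{-1/4})$ holds on $[\tau,T]$ with one continuous function $\mathfrak{C}$ for all these data.

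If $\mathfrak{C}$ may depend on the solution, then the $\cH^3_m$ bound as printed in \cite{vBMK} does follow from theorem~\ref{thm:main}, for general $m$ and $F_i$. Indeed, $g(\tau):=\Phi^*_{\tau,T}$ is finite and non-increasing. Either $g$ is bounded, or each set $\{g\leq x\}$ stays away from $\tau=0$. In both cases $x\mapsto\sup\{g(\tau/2):g(\tau)\leq x\}$, with $\sup\emptyset=0$, is finite and non-decreasing, so it has a continuous majorant. Thus $\Phi^*_{\tau/2,T}$ is bounded by a continuous function of $\Phi^*_{\tau,T}$.

\end{document}
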